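# A short proof of the Akagi–Melchionna theorem on elliptic regularization of doubly nonlinear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akagi and Melchionna proved that the elliptic-in-time regularization of the flow $\partial\psi(u')+\partial\varphi_1(u)-\partial\varphi_2(u)\ni f(u)$ has strong solutions, and that these converge along a subsequence to a strong solution of the flow. We give a short, self-contained proof. One test function, a weighted backward difference quotient, yields an energy inequality for every solution of the regularized problem. Existence then needs only one Galerkin approximation, and the same inequality identifies the limit. The proof also removes several of the original hypotheses.

## 1. The theorem

Let $X$ and $V$ be real reflexive Banach spaces, with $X$ densely and compactly embedded in $V$, so that $V^*\subset X^*$. Write $|\cdot|$ and $|\cdot|_*$ for the norms of $V$ and $V^*$. Fix $T>0$, $u_0\in X$, and $p,m\in(1,\infty)$ with conjugate exponents $p',m'$. We abbreviate $L^q(0,T;Y)$ to $L^q(Y)$. Integrals without limits are over $(0,T)$.

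Let $\psi,\varphi_1,\varphi_2:V\to[0,\infty]$ be convex and lower semicontinuous (lsc), with $\psi$ finite everywhere and $\varphi_1$ finite exactly on $X$. The symbol $\partial$ denotes the subdifferential in $V$, and $\partial_X\varphi_1$ denotes the subdifferential of $\varphi_1|_X$ in $X$.

The hypotheses involve constants $K>0$ and $k\in[0,1)$, and a nondecreasing function $\ell:[0,\infty)\to(0,\infty)$.

- **(A1)** $|x|^p\le K(\psi(x)+1)$ for $x\in V$.
- **(A2)** $|\xi|_*^{p'}\le K(|x|^p+1)$ for $x\in V$ and $\xi\in\partial\psi(x)$.
- **(A3)** $|x|_X^m\le \ell(|x|)(\varphi_1(x)+1)$ for $x\in X$.
- **(A4)** $|\eta|_{X^*}^{m'}\le \ell(|x|)(|x|_X^m+1)$ for $x\in X$ and $\eta\in\partial_X\varphi_1(x)$.
- **(A5)** $f:V\to V^*$ is continuous and $|f(x)|_*^{p'}\le K(|x|^p+1)$.
- **(A6)** For $x\in X$ the set $\partial\varphi_2(x)$ is nonempty, and for all $\zeta\in\partial\varphi_2(x)$,
$$\varphi_2(x)\le k\varphi_1(x)+K(|x|^p+1),\qquad |\zeta|_*^{p'}\le\ell(|x|)(\varphi_1(x)+1).$$

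These are the hypotheses of [1]; see Remark 1 concerning the domain of $\varphi_1$. That paper also assumes that $V$ and $V^*$ are uniformly convex and that $\psi$ is Gâteaux differentiable. In that case $\psi$ is automatically lsc and $\partial\psi=\{\mathrm d\psi\}$.

Put
$$W=L^m(X)\cap W^{1,p}(0,T;V),\qquad W_0=\{v\in W:v(0)=0\},$$
$$Z=L^{p'}(V^*)\times L^{m'}(X^*)\times L^{p'}(V^*).$$
We also allow the alternative condition on $f$ considered in [1, §6].

- **(A5′)** $f:X\to V^*$ satisfies $|f(x)|_*^{p'}\le K(1+|x|^p+\varphi_1(x))$. The map $u\mapsto f(u)$ sends $W$ into $L^{p'}(V^*)$, and sends weakly convergent sequences to strongly convergent ones.

For $u\in W$ let
$$S(u)=\{(\xi,\eta,\zeta)\in Z:\ \xi\in\partial\psi(u'),\ \eta\in\partial_X\varphi_1(u),\ \zeta\in\partial\varphi_2(u)\ \text{a.e.}\}.$$
A function $u\in u_0+W_0$ is a *strong solution of* $(\mathrm P_\varepsilon)$ if, for some $(\xi,\eta,\zeta)\in S(u)$, we have $\xi'\in L^{m'}(X^*)+L^{p'}(V^*)$ and
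$$-\varepsilon\xi'+\xi+\eta-\zeta=f(u)\ \text{ a.e. in }X^*,\qquad \xi(T)=0.$$
Here $\xi(T)$ is the value of the continuous $X^*$-valued representative.

A function $u\in u_0+W_0$ is a *strong solution of* $(\mathrm P)$ if, for some $(\xi,\eta,\zeta)\in S(u)$, we have $\eta\in L^{p'}(V^*)$, $\eta\in\partial\varphi_1(u)$ a.e., and
$$\xi+\eta-\zeta=f(u)\ \text{ a.e. in }V^*.$$

**Theorem.** *Assume (A1)–(A4), (A6), and either (A5) or (A5′). There is $\varepsilon_0>0$, depending only on $p,k,K$, such that:*

*(a) For $0<\varepsilon<\varepsilon_0$, problem $(\mathrm P_\varepsilon)$ has a strong solution.*

*(b) All these strong solutions lie in one bounded subset of $W$.*

*(c) If $\varepsilon_n\to0$ and $u_n$ is any strong solution of $(\mathrm P_{\varepsilon_n})$, then a subsequence of $(u_n)$ converges, weakly in $W$ and strongly in $C([0,T];V)$, to a strong solution of $(\mathrm P)$.*

This contains the main result of [1], namely Theorems 4 and 5 of the arXiv version.

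## 2. Previous work and what is new

Barbu [6] used elliptic regularization for doubly nonlinear equations in Hilbert spaces. Colli and Visintin [10] and Colli [9] developed the existence theory for convex energies. Akagi and Stefanelli [2, 3] treated $(\mathrm P_\varepsilon)$ and its limit for $\varphi_2=0$ and prescribed forcing, by minimizing weighted energy-dissipation (WED) functionals of the kind used by Mielke and Ortiz [16]. For quadratic $\psi$ on a Hilbert space, nonconvex energies were treated in [4] and nonpotential perturbations in [15]. The general theorem is due to Akagi and Melchionna [1].

To my knowledge, [1] gives the only previous proof of the full statement. Later work treats Γ-convergence of WED functionals [14], WED minimizers for unperturbed metric gradient flows [11, 18], and the periodic problem for convex energies [13]. The papers [5, 17] solve equations of type $(\mathrm P)$ by other methods, without passing through $(\mathrm P_\varepsilon)$.

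The proof in [1] has three layers.

1. It imports from [2, 3] the solvability of the convex regularized problem, the rigorous energy estimate, and an integration-by-parts formula.
2. It makes the energy strictly convex to define a solution operator, proves continuity of that operator by Γ-convergence, and applies Schaefer's theorem.
3. It replaces $\varphi_2$ by its Moreau–Yosida approximation. It removes this approximation by a further limit, localized between Lebesgue points, before letting $\varepsilon\to0$.

The underlying obstacle is that $u'$ is not an admissible test function in $(\mathrm P_\varepsilon)$. We test instead with
$$e^{-\lambda t}\,\frac{u(t)-u(t-h)}h,\qquad\text{where }u(t)=u_0\text{ for }t<0.$$
This function is admissible, and convexity bounds both troublesome terms in the required direction. The energy estimate therefore holds for every solution and need not be carried through an approximation scheme. All three layers can then be replaced by one Galerkin argument for the full equation.

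The main contribution is this simpler proof. It also gives the following improvements on [1].

- Uniform convexity of the spaces and differentiability of $\psi$ are unnecessary.
- The threshold $\varepsilon_0$ is independent of $T$ and $u_0$.
- Under (A5′), one need not assume that $\varphi_2$ is $C^1$ or that $V$ is a Hilbert space, as is done in [1, §6].

**Sources of the ideas.** Lemma 1 is Minty's argument, and Lemma 4(ii) is a form of the classical chain rule [9]. Backward differences combined with convexity are standard for the implicit Euler scheme. Related estimates for WED minimizers use inner variations [18] or time mollification [7]. An exponentially weighted energy-dissipation functional also appears in [17]. Section 5 follows the pseudomonotone method [8], with the WED weight and a cutoff like the one in the usual proof of Schaefer's theorem. The order in which limits are identified in Section 6 follows [1, 2].

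**Tools.** We use basic functional analysis and the following textbook facts.

- A finite convex lsc function on a Banach space has a subgradient at every point.
- For a proper convex lsc function $j$ with conjugate $j^*$, one has $j(y)+j^*(z)\ge\langle z,y\rangle$, with equality exactly when $z\in\partial j(y)$.
- Kakutani's theorem [12]: a set-valued self-map of a nonempty compact convex subset of $\mathbb R^N$, with closed graph and nonempty convex values, has a fixed point.

No result on evolution equations or WED functionals is assumed.

## 3. Preliminaries

The embedding $V^*\to X^*$ is compact with dense range. Hence $X^*$ is separable, and so are $X$ and $V$. The spaces $W$ and $Z$ are therefore separable and reflexive. Write $\|u\|_\infty=\max_{[0,T]}|u|$.

A bounded subset of $W$ is equicontinuous in $V$, by Hölder's inequality. Thus $u(t)$ is uniformly close to the mean of $u$ over a short interval containing $t$. For a fixed interval these means are bounded in $X$, hence precompact in $V$. The Arzelà–Ascoli theorem gives
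$$u_n\rightharpoonup u\text{ in }W\quad\Longrightarrow\quad\|u_n-u\|_\infty\to0.\tag{1}$$
By dominated convergence, (A5) therefore implies (A5′). We assume (A5′) from now on.

Since $\|u\|_\infty\le|u_0|+\int|u'|$ for $u\in u_0+W_0$, condition (A3) shows that
$$\text{on }u_0+W_0,\text{ a bound on }\int\big(|u'|^p+\varphi_1(u)\big)\text{ gives a bound on }\|u\|_W.\tag{2}$$
By (A1),
$$\langle\xi,x\rangle\ge\psi(x)-\psi(0)\ge K^{-1}|x|^p-1-\psi(0)\qquad\text{for }\xi\in\partial\psi(x).\tag{3}$$

Extend every $u\in W$ by $u(0)$ for $t<0$ and by $u(T)$ for $t>T$. For $h\ne0$ put
$$D_hg(t)=\frac{g(t)-g(t-h)}h.$$
Then $D_hu$ is a moving average of $u'$, so $D_hu\to u'$ in $L^p(V)$ as $h\to0$.

**Lemma 1.** *Let $Y$ be a reflexive Banach space, and let $j:Y\to[0,\infty]$ be convex and lsc with $j(0)<\infty$. Let $1<q<\infty$, and let $w:[0,T]\to(0,\infty)$ be continuous. Suppose that $y_n\rightharpoonup y$ in $L^q(Y)$, $z_n\rightharpoonup z$ in $L^{q'}(Y^*)$, and $z_n\in\partial j(y_n)$ a.e. Then*
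$$\liminf_n\int w\langle z_n,y_n-y\rangle\ge0.$$
*If equality holds, then $z\in\partial j(y)$ a.e. In particular, this is so if $y_n\to y$ strongly.*

*Proof.* Since $j^*\ge-j(0)$, Fatou's lemma shows that the convex functional $(y,z)\mapsto\int w\,(j(y)+j^*(z))$ is lsc, hence weakly lsc. Its value at $(y_n,z_n)$ is $\int w\langle z_n,y_n\rangle$. So the lower limit in the statement is at least
$$\int w\,\big(j(y)+j^*(z)-\langle z,y\rangle\big).$$
The integrand is nonnegative and vanishes exactly where $z\in\partial j(y)$. ∎

**Lemma 2.** *For $u\in W$, the functions $\psi(u')$, $\varphi_1(u)$, $\varphi_2(u)$ are integrable on $(0,T)$, and $S(u)$ is nonempty and convex. The map $S$ sends bounded subsets of $W$ to bounded subsets of $Z$.*

*Proof.* Apply the inequality $j(x)\le j(0)+\langle z,x\rangle$, valid for $z\in\partial j(x)$, to $\psi$ and to $\varphi_1|_X$. With (A2) and (A4) it gives
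$$\psi(x)\le C(1+|x|^p),\qquad \varphi_1(x)\le C_a(1+|x|_X^m)\quad\text{if }|x|\le a.$$
Integrability and boundedness now follow from (A2), (A4) and (A6). Convexity is clear.

To find an element of $S(u)$, replace $u$ and $u'$ by the step functions formed from their means over $n$ equal intervals. The former are bounded in $L^\infty(V)$ and converge to $u$ in $L^m(X)\cap L^p(V)$. The latter converge to $u'$ in $L^p(V)$. Choose the three subgradients on each interval. The resulting triples are bounded in $Z$ by the same pointwise estimates. A subsequence converges weakly, and its limit lies in $S(u)$ by Lemma 1. ∎

For $\theta\in[0,1]$, $u\in u_0+W_0$ and $(\xi,\eta,\zeta)\in S(u)$, consider the weak equation
$$\int\Big(\varepsilon\langle\xi,v'\rangle+\langle\xi+\eta-\theta\zeta-\theta f(u),v\rangle\Big)=0\qquad\text{for all }v\in W_0.\tag{4}$$

**Lemma 3.** *For $\theta=1$, equation (4) is equivalent to $(\mathrm P_\varepsilon)$.*

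*Proof.* Put $g=\xi+\eta-\zeta-f(u)\in L^{m'}(X^*)+L^{p'}(V^*)$. Problem $(\mathrm P_\varepsilon)$ says precisely that $\varepsilon\xi(t)+\int_t^Tg=0$ for a.e. $t$. By Fubini's theorem, this is equivalent to the identity in (4) for all $v$ of the form $v(t)=\int_0^ty$ with $y\in L^m(X)\cap L^p(V)$.

These functions are dense in $W_0$. Indeed, for $v\in W_0$ and $h>0$, the primitive of $D_hv$ is $\frac1h\int_{t-h}^tv$, which tends to $v$ in $W$ as $h\downarrow0$. ∎

## 4. The energy estimate and part (b)

Let $\lambda>0$, to be chosen in Proposition 6, and put
$$\rho(t)=e^{-\lambda t},\qquad \mathcal M[g]=\lambda\int\rho g+\rho(T)g(T).$$
Thus $\mathcal M$ is integration against a probability measure on $[0,T]$. For absolutely continuous $g$,
$$\int\rho g'=\mathcal M[g]-g(0).\tag{5}$$

**Lemma 4.** *Let $u\in u_0+W_0$ and $j\in\{\varphi_1,\varphi_2\}$.*

*(i) We have*
$$\liminf_{h\downarrow0}\int\rho\,D_h[j(u)]\ge\mathcal M[j(u)]-j(u_0),\qquad \liminf_{h\downarrow0}\int\rho\,D_h[\psi(u')]\ge-\psi(0).$$

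*(ii) If $z\in L^{p'}(V^*)$ and $z\in\partial j(u)$ a.e., then*
$$\int\rho\langle z,u'\rangle=\mathcal M[j(u)]-j(u_0).$$

*Proof.* For $h\neq0$ and $g$ integrable on the intervals involved, a change of variable gives
$$\int\rho\,D_hg=\frac{1-e^{-\lambda h}}h\int\rho g+e^{-\lambda h}\left(\frac1h\int_{T-h}^T\rho g-\frac1h\int_{-h}^0\rho g\right).\tag{6}$$
The function $j(u)$ is lsc at $T$ and equals $j(u_0)<\infty$ for $t<0$. The function $\psi(u')$ is nonnegative and equals $\psi(0)$ for $t<0$. Letting $h\downarrow0$ in (6) proves (i).

For (ii), the subgradient inequality gives $\langle z,D_hu\rangle\ge D_h[j(u)]$ for $h>0$, and the reverse inequality for $h<0$. Letting $h\downarrow0$ and using (i) proves "$\ge$". In particular, $j(u(T))<\infty$.

Now $j(u)$ is constant for $t\ge T$ and lsc at $0$. So (6) gives
$$\limsup_{h\uparrow0}\int\rho\,D_h[j(u)]\le\mathcal M[j(u)]-j(u_0),$$
which proves "$\le$". ∎

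Define $\phi_\theta=\varphi_1-\theta\varphi_2$ on $X$, and $\phi_\theta=+\infty$ on $V\setminus X$.

**Proposition 5 (energy inequality).** *Every solution of (4) satisfies*
$$(1-\varepsilon\lambda)\int\rho\langle\xi,u'\rangle+\mathcal M[\phi_\theta(u)]\le\phi_\theta(u_0)+\varepsilon\psi(0)+\theta\int\rho\langle f(u),u'\rangle.\tag{7}$$

*Proof.* Let $h>0$. Since $u=u_0\in X$ for $t\le0$, the function $v=\rho D_hu$ belongs to $W_0$. Its derivative is $\rho D_hu'-\lambda\rho D_hu$. Inserting it in (4) gives
$$\int\rho\,\big(\varepsilon\langle\xi,D_hu'\rangle+\langle\eta,D_hu\rangle\big)+\int\rho\,\big\langle(1-\varepsilon\lambda)\xi-\theta\zeta-\theta f(u),\,D_hu\big\rangle=0.$$
In the first integral use the subgradient inequalities
$$\langle\xi,D_hu'\rangle\ge D_h[\psi(u')],\qquad\langle\eta,D_hu\rangle\ge D_h[\varphi_1(u)].$$
In the second, $D_hu$ is paired with an element of $L^{p'}(V^*)$, so that integral converges as $h\downarrow0$. Lemma 4(i) yields
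$$\mathcal M[\varphi_1(u)]-\varphi_1(u_0)-\varepsilon\psi(0)+\int\rho\,\big\langle(1-\varepsilon\lambda)\xi-\theta\zeta-\theta f(u),\,u'\big\rangle\le0.$$
Finally, $\int\rho\langle\zeta,u'\rangle=\mathcal M[\varphi_2(u)]-\varphi_2(u_0)$ by Lemma 4(ii). ∎

**Proposition 6.** *There are $\varepsilon_0=\varepsilon_0(p,k,K)>0$ and $r<\infty$ such that every solution of (4) with $0<\varepsilon<\varepsilon_0$ and $0\le\theta\le1$ satisfies $\|u\|_W+\|u\|_\infty\le r$.*

*Proof.* Put $G=1+|u|^p+\varphi_1(u)$. By (A6),
$$(1-k)G\le\phi_\theta(u)+(K+1)(1+|u|^p).$$
By (5),
$$\mathcal M[1+|u|^p]\le1+|u_0|^p+p\int\rho\,|u|^{p-1}|u'|.$$
Moreover $|u|^{p-1}\le G^{1/p'}$, $|f(u)|_*\le(KG)^{1/p'}$, and $\mathcal M[G]\ge\lambda\int\rho G$.

Suppose $\varepsilon\lambda\le\frac12$. Combining these inequalities with (7) and (3), we get
$$\frac1{2K}\int\rho\,|u'|^p+(1-k)\lambda\int\rho\,G\le C+b\int\rho\,G^{1/p'}|u'|.$$
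Here $b=K^{1/p'}+p(K+1)$, and $C$ is independent of $u$, $\varepsilon$ and $\theta$. By Young's inequality,
$$b\,G^{1/p'}|u'|\le\frac1{4K}|u'|^p+LG$$
for some $L=L(p,K)>0$. Now fix
$$\lambda=\frac{L+1}{1-k},\qquad\varepsilon_0=\frac1{2\lambda}.$$
Then $\int\rho\,\big(\frac1{4K}|u'|^p+G\big)\le C$. Since $\rho\ge e^{-\lambda T}$, the claim follows from (2). ∎

Together with Lemma 3, this proves (b).

## 5. Existence: part (a)

Fix $0<\varepsilon<\varepsilon_0$. Choose a continuous function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,r]$ and to $0$ on $[r+1,\infty)$. Put
$$\theta(u)=\chi(\|u\|_\infty),\qquad w(t)=e^{-t/\varepsilon}.$$
Note that $\theta(u)$ is a number, independent of time.

For $u\in u_0+W_0$ and $s=(\xi,\eta,\zeta)\in Z$, define $A(u,s)\in W_0^*$ by
$$\langle A(u,s),v\rangle=\int w\,\Big(\varepsilon\langle\xi,v'\rangle+\langle\eta,v\rangle-\theta(u)\langle\zeta+f(u),v\rangle\Big).$$
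This is the left side of (4) with $\theta=\theta(u)$ and test function $wv$.

It suffices to find $u$ and $s\in S(u)$ with $A(u,s)=0$. Indeed, $v\mapsto wv$ is a bijection of $W_0$, so such a pair solves (4) with $\theta=\theta(u)$. Proposition 6 then gives $\|u\|_\infty\le r$. Hence $\theta(u)=1$, and $u$ solves $(\mathrm P_\varepsilon)$ by Lemma 3.

**Step 1: weak limits.** Suppose that $u_n\rightharpoonup u$ in $u_0+W_0$, that $s_n=(\xi_n,\eta_n,\zeta_n)\in S(u_n)$, and that $s_n\rightharpoonup s$ in $Z$. We claim:

- (i) $A(u_n,s_n)\rightharpoonup A(u,s)$;
- (ii) if also $\langle A(u_n,s_n),u_n-u\rangle\to0$, then $s\in S(u)$.

Claim (i) holds because $\theta(u_n)\to\theta(u)$ by (1), and $f(u_n)\to f(u)$ by (A5′).

For (ii), the uniform convergence (1) shows that the terms containing $\zeta_n+f(u_n)$ tend to zero. Thus
$$\varepsilon\int w\langle\xi_n,u_n'-u'\rangle+\int w\langle\eta_n,u_n-u\rangle\to0.$$
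By Lemma 1 both summands have nonnegative lower limit, so both tend to zero. The same lemma gives $\xi\in\partial\psi(u')$ and $\eta\in\partial_X\varphi_1(u)$. It also gives $\zeta\in\partial\varphi_2(u)$, since $u_n\to u$ in $L^p(V)$.

**Step 2: coercivity.** Let $s\in S(u)$. If $\theta(u)\neq0$, then $\|u\|_\infty\le r+1$. So (A5′) and (A6) give, with constants independent of $u$ and $s$,
$$\theta(u)\,|\langle\zeta+f(u),u-u_0\rangle|\le C(1+\varphi_1(u))^{1/p'}\le\tfrac12\varphi_1(u)+C'.$$
Using (3) and $\langle\eta,u-u_0\rangle\ge\varphi_1(u)-\varphi_1(u_0)$, we obtain
$$\langle A(u,s),u-u_0\rangle\ge e^{-T/\varepsilon}\int\Big(\frac\varepsilon K|u'|^p+\frac12\varphi_1(u)\Big)-C''.$$
By (2), there is $R>0$ such that
$$s\in S(u),\quad\langle A(u,s),u-u_0\rangle\le0\quad\Longrightarrow\quad\|u-u_0\|_W<R.\tag{8}$$

**Step 3: Galerkin solutions.** Let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces of $W_0$ with dense union. Fix $n$, and let $B=\{v\in E_n:\|v\|_W\le R\}$. For $v\in B$ put
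$$F(v)=\{A(u_0+v,s)|_{E_n}:\ s\in S(u_0+v)\}\subset E_n^*.$$
By Lemma 2, and because $A$ is affine in $s$, these sets are nonempty, convex, and contained in one closed ball $B'\subset E_n^*$.

The graph of $F$ is closed. Indeed, if $v_i\to v$ in $B$ and $s_i\in S(u_0+v_i)$, then $(s_i)$ has a weakly convergent subsequence, and both parts of Step 1 apply to it.

Kakutani's theorem therefore applies on $B\times B'$ to the map
$$(v,a)\longmapsto\Big(\operatorname*{argmin}_{y\in B}\,\langle a,y\rangle\Big)\times F(v).$$
It gives $u_n=u_0+v_n$ and $s_n\in S(u_n)$ such that $v_n$ minimizes the linear functional $A(u_n,s_n)$ on $B$. Comparison with $0\in B$ gives $\langle A(u_n,s_n),v_n\rangle\le0$, so $\|v_n\|_W<R$ by (8). A linear functional with an interior minimum vanishes. Hence
$$A(u_n,s_n)|_{E_n}=0.\tag{9}$$

**Step 4: the limit.** By Lemma 2, along a subsequence $u_n\rightharpoonup u$ in $u_0+W_0$ and $s_n\rightharpoonup s$ in $Z$. By (9) and Step 1(i), $A(u,s)$ vanishes on every $E_n$, so $A(u,s)=0$. Using (9) again,
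$$\langle A(u_n,s_n),u_n-u\rangle=-\langle A(u_n,s_n),u-u_0\rangle\to0.$$
Step 1(ii) gives $s\in S(u)$. This proves (a). ∎

## 6. The limit $\varepsilon\to0$: part (c)

First we note that $\phi:=\phi_1$ is lsc on $V$. Let $x_n\to x$ in $V$ with $\phi(x_n)\le c<\infty$. By (A6), $\varphi_1(x_n)$ is bounded. Hence $x\in X$, and any choice of $z_n\in\partial\varphi_2(x_n)$ is bounded in $V^*$. Therefore
$$\varphi_1(x_n)\le c+\varphi_2(x_n)\le c+\varphi_2(x)+\langle z_n,x_n-x\rangle\to c+\varphi_2(x).$$
Since $\varphi_1$ is lsc, $\phi(x)\le c$.

Now let $\varepsilon_n\to0$, and let $u_n$ solve $(\mathrm P_{\varepsilon_n})$ with $(\xi_n,\eta_n,\zeta_n)\in S(u_n)$. By (b) and Lemma 2, along a subsequence,
$$u_n\rightharpoonup u\ \text{ in }W,\qquad(\xi_n,\eta_n,\zeta_n)\rightharpoonup(\xi,\eta,\zeta)\ \text{ in }Z.$$
Then $u_n\to u$ in $C([0,T];V)$, $u(0)=u_0$, and $f(u_n)\to f(u)$ in $L^{p'}(V^*)$. Passing to the limit in (4) with $\theta=1$ gives
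$$\xi+\eta-\zeta=f(u)\quad\text{a.e.}\tag{10}$$
In particular, $\eta\in L^{p'}(V^*)$. It remains to prove the three inclusions.

**The inclusion for $\zeta$.** Since $u_n\to u$ in $L^p(V)$, Lemma 1 gives $\zeta\in\partial\varphi_2(u)$ a.e.

**The inclusion for $\eta$.** Testing (4) with $u_n-u\in W_0$ gives
$$\int\langle\eta_n,u_n-u\rangle=\int\langle\zeta_n+f(u_n)-\xi_n,\,u_n-u\rangle-\varepsilon_n\int\langle\xi_n,u_n'-u'\rangle\to0.$$
By Lemma 1, $\eta\in\partial_X\varphi_1(u)$ a.e. Since $\eta(t)\in V^*$ and $\varphi_1=+\infty$ outside $X$, this means $\eta\in\partial\varphi_1(u)$ a.e.

**The inclusion for $\xi$.** Lemma 4(ii) now applies to both $\eta$ and $\zeta$. Pairing (10) with $\rho u'$ gives
$$\int\rho\langle\xi,u'\rangle+\mathcal M[\phi(u)]=\phi(u_0)+\int\rho\langle f(u),u'\rangle.\tag{11}$$
By (A6), $\phi(u_n)\ge-K(1+r^p)$. Since $\phi$ is lsc, Fatou's lemma gives
$$\liminf_n\mathcal M[\phi(u_n)]\ge\mathcal M[\phi(u)].$$
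Also $\int\rho\langle f(u_n),u_n'\rangle\to\int\rho\langle f(u),u'\rangle$, and the integrals $\int\rho\langle\xi_n,u_n'\rangle$ are bounded. Taking the upper limit in (7) and comparing with (11), we obtain
$$\limsup_n\int\rho\langle\xi_n,u_n'\rangle\le\int\rho\langle\xi,u'\rangle.$$
Equivalently, $\limsup_n\int\rho\langle\xi_n,u_n'-u'\rangle\le0$. Lemma 1 gives $\xi\in\partial\psi(u')$ a.e.

Thus $u$ is a strong solution of $(\mathrm P)$, and the theorem is proved. ∎

## 7. Two remarks

**Remark 1 (the domain of $\varphi_1$).** In [1], condition (A3) entails that the domain of $\varphi_1$ lies in $X$, and (A4) takes $\varphi_1|_X$ to be finite. As observed there, finiteness already follows from properness and the inequality in (A4). Here is a short proof.

Fix $x_0$ with $\varphi_1(x_0)<\infty$, and let $x\in X$. For $n\ge1$, let $y_n$ minimize the coercive convex lsc function $y\mapsto\varphi_1(y)+n|y-x|_X$ on $X$. Then $|y_n-x|_X\le\varphi_1(x_0)+|x_0-x|_X$, so $(y_n)$ is bounded. If $y_n\ne x$, the sum rule for subdifferentials gives an element of $\partial_X\varphi_1(y_n)$ of norm $n$. For large $n$ this contradicts (A4). Hence $x=y_n$ for large $n$, and $\varphi_1(x)<\infty$.

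**Remark 2 (the variational characterization).** Let $u$ solve $(\mathrm P_\varepsilon)$. Testing (4) with $e^{-t/\varepsilon}(\tilde u-u)$ and using the subgradient inequalities shows that $u$ minimizes
$$\tilde u\longmapsto\int e^{-t/\varepsilon}\Big(\varepsilon\psi(\tilde u')+\varphi_1(\tilde u)-\langle\zeta+f(u),\tilde u\rangle\Big)$$
over $u_0+W_0$. For $\varphi_2=0$ this recovers the WED fixed-point characterization in [1].
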